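\documentclass[11pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\def\Ac{\mathcal A}
\def\Ec{\mathcal E}
\def\Hc{\mathcal H}
\def\Xc{\mathcal X}
\def\Yc{\mathcal Y}
\def\Fb{\mathbb F}
\def\Eb{\mathbb E}
\def\Pr{\mathrm{Pr}}
\def\Sym{\mathrm{Sym}}
\def\supp{\mathrm{supp}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Interference Assisted Secure Computation\\ Without an Honest Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
The classical protocols for unconditionally secure computation protect nothing once half of the parties collude. This paper shows how dummy codewords sent by the remaining parties can keep the leakage to the residual function of their inputs. In particular, $n$ passive parties with private links and no setup are considered. For every finite function, a zero-error protocol is given that is perfectly private against every minority and reveals only the residual function to every other coalition. This answers the feasibility question for the best-possible information-theoretic computation of Halevi, Ishai, Kushilevitz and Rabin, with perfect security. The same construction characterizes the joint distributions that can be sampled with vanishing leakage against an arbitrary family of coalitions, a problem left open by Wang and Ishwar.
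\end{abstract}

\section{Introduction}\label{sec:intro}

Each party to a distributed computation has two roles. It is a possible eavesdropper, since it may pool what it sees with other parties. It is also a source of randomness that the others cannot predict. When most parties collude, the first role seems to outweigh the second, and it is not known in advance which parties are honest. This paper shows that the randomness of the honest parties can still protect their inputs, however few they are.

A similar effect appears in the wire-tap channel with a helping interferer of Tang, Liu, Spasojevi\'c and Poor \cite{TLSP}. In that model a helper who does not know the message protects it by sending a dummy codeword. The helper uses a codebook rather than unstructured noise, so that the intended receiver can cope with the interference while the eavesdropper cannot resolve it. Here every party plays a comparable role. The dummy codewords are structured so that a receiver can tell without error whether anybody is interfering. They are also randomized so that a coalition cannot tell which honest parties are interfering, or how many.

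Secure computation over private links is well understood when the majority is honest. Every function can then be computed with perfect privacy \cite{BGW,CCD}, and the same holds for any family of coalitions no two of which cover all the parties \cite{HM}. Beyond this threshold even the OR function cannot be computed privately \cite{CK}, and the protocols of \cite{BGW} reveal all the inputs. Halevi, Ishai, Kushilevitz and Rabin \cite{HIKR18} therefore proposed \emph{best-possible} information-theoretic computation. A minority should learn only the output. Any other coalition should learn only the \emph{residual function}, which is obtained by fixing the honest inputs and leaving its own inputs free. They gave protocols for some classes of functions, such as OR and the maximum, and for four parties. They left open whether such protocols exist for all functions.

Residual security has also been studied in non-interactive models. Beimel \emph{et al.} \cite{BGIKMP} achieve it for all functions, but need correlated randomness from a trusted dealer. Additive randomized encodings \cite{HIKR23} replace the dealer by an adder channel. Their collusion-resistant version would yield best-possible protocols, and it is known under obfuscation assumptions \cite{HIKR23,BF}. Statistically secure encodings of all functions were found in \cite{BEGI} for a receiver that does not collude with the senders. This route cannot give perfect security in general, because some functions have no perfect additive encoding \cite{HIKR23}.

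A related problem is to sample a joint distribution, with each party receiving one coordinate and no coalition learning more than its own coordinates. Wang and Ishwar \cite{WI} solved the two-party case. For more parties and a dishonest majority they gave necessary conditions and sufficient conditions, and left the exact characterization open. The public discussion model is treated in \cite{PP}.

This paper makes three contributions. First, we give a protocol that draws a random permutation from a group generated by symmetries attached to the subsets of parties. No coalition can detect a symmetry attached to its complement, and the only hypothesis is that symmetries of disjoint subsets commute. Second, we use this protocol to remove the dealer from non-interactive secure computation. We deduce that every finite function has a best-possible protocol with zero error and perfect security, for any number of parties. Finally, we show that a distribution can be sampled with vanishing leakage if and only if no two-party partition argument forbids it. This is in contrast with function computation, where partition arguments are known to be insufficient \cite{CI}.

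Several ingredients come from earlier work. Testing the input against a randomly relabeled list by means of linearly independent vectors follows the dealer-based scheme of \cite{BGIKMP}. Running the decoder of a non-interactive scheme inside an honest-majority protocol is the approach of \cite{HIKR18}. Finite groups whose relations survive the deletion of generators are studied by Auinger, Bitterlich and Otto \cite{ABO}, and we use the elementary product construction of such groups. Indexing symmetries by subsets and then passing to a finite cover was suggested by Gaifullin's realization of cycles \cite{Gai}. Our row exchanges resemble the moves of Diaconis and Sturmfels \cite{DS}, and our converse is the two-party converse of \cite{WI}. The main new step is the distributed sampling procedure of Theorem~\ref{thm:hidden}.

Section~\ref{sec:model} sets up the model. Section~\ref{sec:hidden} presents the basic randomization protocol. Section~\ref{sec:compute} applies it to secure computation, and Section~\ref{sec:sample} applies it to secure sampling. Section~\ref{sec:examples} contains examples, and Section~\ref{sec:conclusions} concludes. The proofs are in the appendices.

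\section{System Model}\label{sec:model}

There are $n\ge2$ parties, indexed by $[n]=\{1,\dots,n\}$, and each pair is joined by a private link. The parties have no initial correlation. A protocol has a fixed finite number of synchronous rounds and finite message sets. As usual in perfect security, a party can draw privately from any specified distribution on a finite set.

A coalition $T\subseteq[n]$ follows the protocol and has unlimited computing power. Its view $V_T$ consists of the inputs, the random draws and the received messages of its members. Throughout, $H=[n]\setminus T$ is the set of honest parties. An \emph{adversary structure} is a nonempty family $\Ac$ of coalitions that is closed under taking subsets. It is called $Q_2$ if no two of its members cover $[n]$. The main example is the family of all $T$ with $|T|<n/2$.

In the \emph{computation problem}, party $i$ holds $x_i$ in a finite set $\Xc_i$, and a function $f$ on $\Xc=\Xc_1\times\dots\times\Xc_n$ is given. For $L\subseteq[n]$ we write $x_L=(x_i)_{i\in L}$, and $x_L\equiv x'_L$ if the residual functions $f(x_L,\cdot)$ and $f(x'_L,\cdot)$ are equal. A protocol is \emph{perfectly best-possible} for $f$ and $\Ac$ if the following conditions hold.
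\begin{itemize}
\item[(C)] Every party outputs $f(x)$ with probability one.
\item[(P1)] For $T\in\Ac$, the law of $V_T$ depends only on $x_T$ and $f(x)$.
\item[(P2)] For every $T$, the law of $V_T$ depends only on $x_T$ and $f(x_H,\cdot)$.
\end{itemize}
We use one published result \cite{BGW,HM}: for every $Q_2$ structure and every finite function, some protocol satisfies (C) and (P1). For the structure $|T|<n/2$, the protocol of \cite{BGW} evaluates any arithmetic circuit over a field with more than $n$ elements. It uses $O(1)$ rounds per layer of multiplications, and a number of field elements per gate that is polynomial in $n$.

In the \emph{sampling problem} there are no inputs, and party $i$ outputs $\omega_i$ in a finite set $\Omega_i$. Let $q$ be the law of $\omega$ on $\Omega=\Omega_1\times\dots\times\Omega_n$, and let $d$ denote total variation distance. The leakage to $T$ is
\begin{equation}\label{leak}
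\ell_T=\Eb\, d\bigl(\Pr\{\omega_H\in\cdot\mid V_T\},\,q_{H|T}(\cdot|\omega_T)\bigr).
\end{equation}
A distribution $p$ is \emph{$\Ac$-samplable} if for every $\delta>0$ there is a protocol with $d(q,p)\le\delta$ and $\ell_T\le\delta$ for all $T\in\Ac$.

\section{Dummy Randomization Without a Dealer}\label{sec:hidden}

Let $\Lambda$ be a finite set. Suppose that each nonempty $L\subseteq[n]$ is assigned a group $\Gamma_L$ of permutations of $\Lambda$, and that
\begin{equation}\label{commute}
\gamma\gamma'=\gamma'\gamma\quad\mbox{whenever $\gamma\in\Gamma_L$, $\gamma'\in\Gamma_{L'}$ and $L\cap L'=\emptyset$.}
\end{equation}
Let $\Gamma$ be the group generated by all the $\Gamma_L$. We think of $\Gamma_L$ as the dummy randomization that the parties in $L$ should be able to inject unnoticed by the others. A function $\phi$ on $\Lambda$ is \emph{visible to party $i$} if $\phi\circ\gamma=\phi$ for all $\gamma\in\Gamma_L$ and all $L$ with $i\notin L$.

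\subsection{Outline of the Scheme}

A first attempt is to let each set $L$ choose $\gamma_L\in\Gamma_L$, and to use the product of these choices. The choice $\gamma_L$ has the desired effect if it is the last factor applied. However, the groups of overlapping sets need not commute, and only one factor can be last.

We work instead in a larger finite group $G$ that maps onto $\Gamma$. An element $g\in G$ has a projection for every subnetwork, obtained by deleting the generators whose sets $L$ do not fit in that subnetwork. The parties build a uniform $g$ one subnetwork at a time, and each party holds only a coset that contains $g$. In a connected subnetwork, one party draws the new randomness and passes it along a spanning tree. In a disconnected subnetwork this would be impossible, but there (\ref{commute}) implies that no new randomness is needed.

\subsection{The Randomization Theorem}

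\begin{theorem}\label{thm:hidden}
Under (\ref{commute}) there is a protocol without inputs, and a random permutation $\Pi$ defined jointly with its execution, such that:
\begin{enumerate}
\item $\Pi$ is uniform on $\Gamma$;
\item if $\phi$ is visible to party $i$, then that party can compute the function $\phi\circ\Pi$ from its view;
\item for every $T\ne[n]$ and every $\gamma\in\Gamma_H$, the pairs $(V_T,\gamma\circ\Pi)$ and $(V_T,\Pi)$ have the same law.
\end{enumerate}
The protocol uses fewer than $n^3/2$ rounds and $2^{O(n^2)}|\Lambda|\log(2|\Lambda|)$ bits.
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:hidden}.
\end{IEEEproof}

\begin{remark}
The permutation $\Pi$ is in general known to nobody. Property 3) holds for all coalitions in the same execution, so the protocol does not need to know who is honest.
\end{remark}

\subsection{Some Special Cases}

\subsubsection{All Groups Commute}
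Each set $L$ can choose $\gamma_L$ uniformly and tell it to its members, and $\Pi=\prod_L\gamma_L$ has the three properties. This is ordinary shared randomness.

\subsubsection{Intersecting Sets}
Suppose that any two sets with nontrivial groups intersect. Then (\ref{commute}) is vacuous and the groups are arbitrary. The complements of these sets generate a $Q_2$ structure, so this is the honest-majority regime.

\subsubsection{Two Groups That Do Not Commute}
Let $n=2$ and $\Lambda=\{(a_0,a_1,c)\}=\{0,1\}^3$. Let $\Gamma_{\{1\}}$ be generated by flipping $a_{1-c}$, let $\Gamma_{\{2\}}$ be generated by flipping $c$, and let $\Gamma_{\{1,2\}}$ be trivial. Then $(a_0,a_1)$ is visible to party 1 and $(c,a_c)$ is visible to party 2. The conclusion of Theorem~\ref{thm:hidden} would produce an oblivious transfer correlation from nothing, which is impossible. Hence (\ref{commute}) cannot be dropped.

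\section{Secure Computation}\label{sec:compute}

We first add a receiver that has no input and may collude with any of the parties. We then replace it by a protocol among the parties.

\subsection{Outline of the Coding Scheme}\label{sec:scheme}

The \emph{preparation phase} does not use the inputs. It consists of the following independent parts, which run in parallel.
\begin{enumerate}
\item (\emph{relabeling}): Apply Theorem~\ref{thm:hidden} with $\Lambda=\Xc$. The group $\Gamma_L$ consists of the maps $(u_L,u_{[n]\setminus L})\mapsto(\tau(u_L),u_{[n]\setminus L})$, where $\tau$ is a permutation satisfying $\tau(u_L)\equiv u_L$ for all $u_L$. Party $i$ learns the $i$th coordinate $\Pi(u)_i$ for every $u\in\Xc$.
\item (\emph{dummy codebooks}): For each $u\in\Xc$, apply Theorem~\ref{thm:hidden} with $\Lambda$ the set of invertible $n\times n$ matrices over $\Fb_2$. The group $\Gamma_L$ consists of the left multiplications by invertible matrices that agree with the identity outside the block $L\times L$. Let $Z^u$ be the image of the identity matrix under the resulting permutation. Party $i$ learns the $i$th row $z_i^u$ of $Z^u$.
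\item (\emph{masks}): For each $u\in\Xc$, each pair of parties shares a uniform vector $r^u_{ij}=r^u_{ji}\in\Fb_2^n$. Let $k_i^u=\sum_{j\ne i}r^u_{ij}$.
\end{enumerate}

In the \emph{transmission phase}, each index $u$ serves as a slot. Party $i$ is silent in slot $u$ if $\Pi(u)_i$ equals its input, and otherwise it interferes by sending its dummy codeword. Its single message to the receiver is $c_i=(c_i^u)_{u\in\Xc}$, where
\begin{equation}\label{message}
c_i^u=k_i^u+\mathbf 1\{\Pi(u)_i\ne x_i\}\,z_i^u .
\end{equation}
The receiver finds the slot $u$ for which $\sum_i c_i^u=0$ and outputs $f(u)$.

\subsection{Achievability}

\begin{theorem}\label{thm:nimpc}
For every finite function $f$, the receiver in this scheme outputs $f(x)$ with probability one. For every coalition $T$, including the empty one, the joint law of $V_T$ and $(c_1,\dots,c_n)$ depends only on $x_T$ and $f(x_H,\cdot)$.
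\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:nimpc}.
\end{IEEEproof}

\begin{remark}
If the $z_i^u$ were independent uniform noise, interfering signals could cancel and cause an error. Linearly independent codewords never cancel. As in \cite{TLSP}, a codebook achieves something that artificial noise does not. Here the codebook must be drawn jointly, and Theorem~\ref{thm:hidden} makes this possible without a dealer.
\end{remark}

\begin{theorem}\label{thm:bit}
For every $n$, every finite function $f$ and every $Q_2$ structure $\Ac$, there is a perfectly best-possible protocol. For the structure $|T|<n/2$, it uses $O(n^3)$ rounds and $2^{O(n^2)}|\Xc|\log(2|\Xc|)$ bits.
\end{theorem}

\begin{IEEEproof}
The receiver is emulated by the protocol of \cite{BGW} or \cite{HM}. The details are in Appendix~\ref{app:bit}.
\end{IEEEproof}

\begin{remark}
For fixed $n$, the communication is nearly linear in the size of the truth table of $f$. We make no claim of computational efficiency. Complexity-theoretic evidence against efficient best-possible protocols for all efficiently computable functions is given in \cite{HIKR18}.
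\end{remark}

\section{Secure Sampling}\label{sec:sample}

We say that $p$ \emph{splits along $T$} if, for all $a\in\Omega_H$ and $b,b'\in\Omega_T$,
\begin{equation}\label{split}
p(a,b)>0\ \mbox{ and }\ p(a,b')>0\quad\Longrightarrow\quad p_{H|T}(\cdot|b)=p_{H|T}(\cdot|b').
\end{equation}
Grouping the values of $b$ by their conditional laws gives an equivalent form. The support of $p$ is a union of rectangles $A_k\times B_k$, with the $A_k$ pairwise disjoint and the $B_k$ pairwise disjoint, and $p$ conditioned on each rectangle is a product distribution. The condition is therefore symmetric in $T$ and $H$. It holds trivially when one of them is empty.

\begin{theorem}\label{thm:sample}
Let $\Ac$ be any adversary structure. A distribution $p$ is $\Ac$-samplable if and only if it splits along every $T$ for which both $T$ and $[n]\setminus T$ belong to $\Ac$.

When this condition holds, for every $N\ge1$ there is a protocol with $O(n^3)$ rounds, output law exactly $p$, and
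\begin{equation}\label{rate}
\ell_T\le\frac12\sqrt{|\Omega|/N}\qquad\mbox{for all $T\in\Ac$.}
\end{equation}
If in addition $p$ is uniform on its support, then there is such a protocol with $\ell_T=0$ for all $T\in\Ac$.
\end{theorem}

\begin{IEEEproof}
The protocol publishes a table of $N$ independent dummy samples. It then uses Theorem~\ref{thm:hidden} to exchange parts of rows secretly, and outputs the first row. The analysis and the converse are in Appendix~\ref{app:sample}.
\end{IEEEproof}

\begin{remark}
For privacy against any $t$ parties, the condition is that $p$ splits along every $T$ with $n-t\le|T|\le t$. It is vacuous for $t<n/2$, as expected.
\end{remark}

\section{Examples}\label{sec:examples}

Let $n=6$, and let $f$ indicate whether at least two of six input bits equal one. By Theorem~\ref{thm:bit}, any two parties learn only the output. Any three parties learn at most whether the other three hold no ones, exactly one, or at least two. Their view has exactly the same law on the honest inputs $110$, $011$ and $111$. Under the protocol of \cite{BGW} they would learn all the inputs.

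Next, let $p$ be uniform on a subgroup of a product $\Omega_1\times\dots\times\Omega_n$ of finite groups, which need not be abelian. For a fixed $T$, the fibers over the values of $\omega_T$ are cosets of a single subgroup. Two fibers that meet are therefore equal, and (\ref{split}) holds. By Theorem~\ref{thm:sample}, $p$ can be sampled with zero leakage to every coalition.

Finally, consider dealing nonempty hands from a deck of distinct cards. If the whole deck is dealt, then the hands of $T$ determine the set of cards held by $H$, and conversely. The distribution splits along every $T$, so the deal can be made with zero leakage to every coalition. If even one card stays undealt, then exchanging it with a card of $T$ changes the conditional law of the hands of $H$, and (\ref{split}) fails. Such a deal is $\Ac$-samplable only when no nonempty proper subset of the parties belongs to $\Ac$ together with its complement.

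\section{Conclusions}\label{sec:conclusions}

We have used dummy codewords, drawn jointly and without a dealer, to protect the honest parties when they are outnumbered. The underlying protocol injects a hidden symmetry for every subset of the parties at once, provided that the symmetries of disjoint subsets commute. It gives every finite function a zero-error protocol that is perfectly private against minorities and reveals only the residual function to larger coalitions. It also shows that the two-party condition is the only obstruction to sampling with vanishing leakage.

Some questions remain. All our results concern passive coalitions, and we do not know whether the preparation phase can be protected against parties who deviate from it. We have not determined which nonuniform distributions can be sampled with leakage exactly zero. It would also be of interest to know whether a number of rounds independent of $n$ is enough for perfect security.

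\appendices

\section{Proof of Theorem~\ref{thm:hidden}}\label{app:hidden}

\subsection{Group Construction}

Call a subset of $[n]$ of size one or two a \emph{link}. Let $\Ec$ be the set of all links, and let $m=|\Ec|=n(n+1)/2$. For nonempty $L\subseteq[n]$, let $\Ec(L)$ be the set of links contained in $L$. A nonempty set $E\subseteq\Ec$ is \emph{disconnected} if it is a union of two nonempty sets $E'$ and $E''$ such that no link of $E'$ meets a link of $E''$. Otherwise it is \emph{connected}. Each $\Ec(L)$ is connected.

Consider the direct product of copies of $\Sym(\Lambda)$, one for each subset $F\subseteq\Ec$. For $\gamma\in\Gamma_L$, define the element $[L,\gamma]$ of this product by
\[
[L,\gamma]_F=\begin{cases}\gamma&\mbox{if $\Ec(L)\subseteq F$,}\\ \mathrm{id}&\mbox{otherwise.}\end{cases}
\]
Let $G$ be the finite group generated by all these elements. By (\ref{commute}), $[L,\gamma]$ and $[L',\gamma']$ commute when $L\cap L'=\emptyset$.

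For $E\subseteq\Ec$, define $\rho_E$ by $\rho_E(g)_F=g_{E\cap F}$. This is a homomorphism of the direct product. It fixes $[L,\gamma]$ if $\Ec(L)\subseteq E$, and sends it to $1$ otherwise. Hence $\rho_E$ maps $G$ into $G$, and on $G$ we have
\begin{equation}\label{retract}
\rho_E\rho_F=\rho_{E\cap F},\qquad \rho_{\Ec}(g)=g,\qquad\rho_\emptyset(g)=1 .
\end{equation}
Let $G_E=\rho_E(G)$. This is the set of fixed points of $\rho_E$ in $G$, and it is generated by the $[L,\gamma]$ with $\Ec(L)\subseteq E$.

For a link $e$, put $P_e=G_{\Ec\setminus\{e\}}$. It is generated by the $[L,\gamma]$ with $e\not\subseteq L$. We write $P_i$ for $P_{\{i\}}$, and note that
\begin{equation}\label{nested}
P_i\subseteq P_e\ \mbox{ if $i\in e$},\qquad \rho_E(P_i)\subseteq P_i\ \mbox{ for all $E$.}
\end{equation}
Finally, define the subgroup
\[
N_E=\{\nu\in G_E:\ \rho_F(\nu)=1\mbox{ for all }F\subsetneq E\}.
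\]

\begin{lemma}\label{lem:N}
Let $E\subseteq\Ec$ be nonempty.
\begin{itemize}
\item[(a)] If $e\in E$, then $N_E\cap P_e=\{1\}$.
\item[(b)] If party $i$ lies in no link of $E$, then $N_E\subseteq P_i$.
\item[(c)] If $E$ is disconnected, then $N_E=\{1\}$.
\end{itemize}
\end{lemma}

\begin{IEEEproof}
For (a), an element $\nu$ of the intersection is fixed by both $\rho_E$ and $\rho_{\Ec\setminus\{e\}}$. Thus $\nu=\rho_{E\setminus\{e\}}(\nu)=1$. For (b), the link $\{i\}$ is not in $E$, so $G_E\subseteq P_i$.

For (c), write $E=E'\cup E''$ as in the definition. Since $\Ec(L)$ is connected, each generator of $G_E$ has $\Ec(L)\subseteq E'$ or $\Ec(L)\subseteq E''$. Generators of the two kinds have disjoint sets $L$, so they commute. Hence any $\nu\in N_E$ can be written as $\nu'\nu''$ with $\nu'\in G_{E'}$ and $\nu''\in G_{E''}$. By (\ref{retract}), $\nu'=\rho_{E'}(\nu)=1$ and $\nu''=\rho_{E''}(\nu)=1$.
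\end{IEEEproof}

\subsection{Shares and Candidates}

For $g\in G$, define the \emph{share} of party $i$ at stage $E$ to be the right coset
\[
s_i(E)=P_i\,\rho_E(g).
\]
By (\ref{nested}), all the shares of party $i$ are determined by its last share $s_i(\Ec)=P_ig$. Define its \emph{candidates} at stage $E$ by
\begin{equation}\label{cand}
C_i(E)=\{P_ih:\ h\in G_E,\ \ P_i\,\rho_F(h)=s_i(F)\mbox{ for all }F\subsetneq E\}.
\end{equation}
This set is determined by the shares of party $i$ at the proper subsets of $E$.

\begin{lemma}\label{lem:cand}
We have $C_i(E)=\{P_i\,\nu\,\rho_E(g):\ \nu\in N_E\}$.
\end{lemma}

\begin{IEEEproof}
If $h=\nu\rho_E(g)$ with $\nu\in N_E$, then $\rho_F(h)=\rho_F(g)$ for all $F\subsetneq E$. So $P_ih\in C_i(E)$.

Conversely, let $h$ be as in (\ref{cand}), and put $k=h\rho_E(g)^{-1}\in G_E$. Then $\rho_F(k)\in P_i$ for all $F\subsetneq E$. Let $\pi=\rho_{\Ec\setminus\{\{i\}\}}$, which is the projection onto $P_i$. We have $\pi(k)\in P_i\cap G_E$, and for $F\subsetneq E$,
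\[
\rho_F(\pi(k))=\pi(\rho_F(k))=\rho_F(k).
\]
Therefore $\nu=\pi(k)^{-1}k$ lies in $N_E$, and $P_ih=P_i\,\nu\,\rho_E(g)$.
\end{IEEEproof}

Lemmas~\ref{lem:N} and \ref{lem:cand} have two consequences.
\begin{itemize}
\item[(i)] If $E$ is disconnected, or if $i$ lies in no link of $E$, then $s_i(E)$ is the only candidate of party $i$.
\item[(ii)] If $i\in e\in E$, then the cosets $P_e\,\nu\,\rho_E(g)$, $\nu\in N_E$, are distinct. Thus party $i$ has exactly $|N_E|$ candidates, and $s_i(E)$ is the only one contained in $P_e\,\rho_E(g)$.
\end{itemize}

\subsection{The Protocol}

Order the subsets of $\Ec$ by cardinality, breaking ties in a fixed way. Every party starts with $s_i(\emptyset)=P_i$. At each later stage $E$, every party computes its candidates from (\ref{cand}).

If $E$ is disconnected, each party takes its only candidate as its share. If $E$ is connected, the parties lying in no link of $E$ do the same. The remaining parties are joined by a fixed rooted spanning tree whose edges are two-element links of $E$, and they proceed as follows.
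\begin{enumerate}
\item The root draws its share uniformly from its candidates.
\item Once a party $i$ has its share, it sends to each child $j$ the right coset of $P_{\{i,j\}}$ that contains this share.
\item The child takes as its share the unique candidate contained in the received coset.
\end{enumerate}

A stage uses only the results of its proper subsets, so stages of equal cardinality can run in parallel. The number of rounds is at most $m(n-1)<n^3/2$. There are $2^m$ stages, each with at most $n-1$ messages. Each message is specified by an element of $G$, and $|G|\le(|\Lambda|!)^{2^m}$. This gives the bound on the communication.

\subsection{Distribution of the Shares}

Let $g$ be uniform on $G$. We show, by induction over the stages, that the protocol is well defined and that its shares have the same joint law as the cosets $P_i\,\rho_E(g)$.

Fix a nonempty $E$, and let $D$ be the list of the $\rho_F(g)$ for all $F$ before $E$. No such $F$ contains $E$, so $\rho_F(\nu)=\rho_{E\cap F}(\nu)=1$ for $\nu\in N_E$. The map $g\mapsto\nu g$ therefore preserves both the law of $g$ and the value of $D$, and it replaces $\rho_E(g)$ by $\nu\rho_E(g)$. On the other hand, all proper subsets of $E$ come before $E$. Hence any $g,g'$ with the same $D$ satisfy $\rho_E(g')\rho_E(g)^{-1}\in N_E$. It follows that, given $D$, the element $\rho_E(g)$ is uniform on one coset of $N_E$.

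If $E$ is connected, then by Lemma~\ref{lem:cand} and (ii) the coset of the root is uniform on its candidates given $D$. The list $D$ determines all earlier shares, and these determine the candidates. So the coset of the root is also uniform on its candidates given the earlier shares, which is the rule in step 1). By (i) and (ii), every other coset at this stage is the one prescribed by the protocol. This completes the induction.

We may therefore define an execution and a uniform $g$ on one probability space, with $s_i(E)=P_i\,\rho_E(g)$ for all $i$ and $E$. Every draw of party $i$ is one of its shares. Every message it receives is the coset of some $P_e\supseteq P_i$ that contains one of its shares. Hence its view is a function of $P_ig$.

\subsection{The Three Properties}

Put $\Pi=g_{\Ec}$, the coordinate of $g$ indexed by $\Ec$. The map $g\mapsto g_\Ec$ is a homomorphism from $G$ onto $\Gamma$, which gives 1).

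This homomorphism maps $P_i$ into the group generated by the $\Gamma_L$ with $i\notin L$. So if $\phi$ is visible to party $i$, then $\phi\circ h_\Ec=\phi\circ\Pi$ for every $h\in P_ig$. Party $i$ knows $P_ig$, which gives 2).

Finally, let $\gamma\in\Gamma_H$. Then $[H,\gamma]\in P_j$ for every $j\in T$. Replacing $g$ by $[H,\gamma]g$ preserves the law of $g$ and each coset $P_jg$ with $j\in T$, and hence it preserves $V_T$. It replaces $\Pi$ by $\gamma\circ\Pi$, which gives 3).

\section{Proof of Theorem~\ref{thm:nimpc}}\label{app:nimpc}

In parts 1) and 2) of the preparation, an element of $\Gamma_L$ reads and changes only the coordinates, or the rows, indexed by $L$. Thus (\ref{commute}) holds, and the $i$th coordinate or row is visible to party $i$. So each party can compute (\ref{message}).

\subsection{Error Analysis}

Every generator in part 1) preserves $f$, so $f\circ\Pi=f$. The masks sum to zero, and therefore
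\[
\sum_{i=1}^n c_i^u=\sum_{i:\ \Pi(u)_i\ne x_i}z_i^u .
\]
The rows of $Z^u$ are linearly independent. Hence this sum vanishes if and only if $\Pi(u)=x$. Exactly one slot has this property, and for that slot $f(u)=f(\Pi(u))=f(x)$.

\subsection{Privacy Analysis}

The claim is trivial for $T=[n]$, so let $H$ be nonempty, and fix $x_T$. Let $V^{(1)}$, $V^{(2),u}$ and $V^{(3)}$ be the views of $T$ in the three parts of the preparation. The messages $c_i$ with $i\in T$ are functions of these views and $x_T$. Define
\[
D^u=\{i\in H:\ \Pi(u)_i\ne x_i\},\qquad S^u=\sum_{i\in D^u}z_i^u,\qquad U=\{u:\ D^u=\emptyset\}.
\]

We first remove the masks. The vectors $r^u_{ij}$ with $i,j\in H$ are uniform and independent of all other randomness. The tuple $(\sum_{j\in H\setminus\{i\}}r^u_{ij})_{i\in H}$ is uniform among the tuples that sum to zero. Therefore, given all other randomness, $(c_i^u)_{i\in H}$ is uniform among the tuples with sum
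\[
S^u+\sum_{i\in H,\,j\in T}r^u_{ij},
\]
independently for different $u$. The second term is known to $T$, and $V^{(3)}$ is independent of parts 1) and 2). It is thus enough to show that the law of
\begin{equation}\label{reduced}
\bigl(V^{(1)},\ (V^{(2),u},S^u)_{u\in\Xc}\bigr)
\end{equation}
depends on $x_H$ only through its residual function.

We next remove the identity of the interferers. Let $D$ and $D'$ be nonempty subsets of $H$, with indicator row vectors $1_D$ and $1_{D'}$. There is an invertible matrix $A$, equal to the identity outside $H\times H$, with $1_{D'}A=1_D$. By property 3) of Theorem~\ref{thm:hidden}, $(V^{(2),u},AZ^u)$ and $(V^{(2),u},Z^u)$ have the same law. Hence
\[
(V^{(2),u},\,1_DZ^u)\quad\mbox{and}\quad(V^{(2),u},\,1_{D'}Z^u)
\]
have the same law. The executions in part 2) are independent of each other and of part 1). So, given the execution of part 1) and $\Pi$, the pairs $(V^{(2),u},S^u)$ are independent, and the law of each depends only on whether $u\in U$. The law of (\ref{reduced}) is therefore determined by the law of $(V^{(1)},U)$.

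Finally, let $x_H\equiv x'_H$, and let $\gamma\in\Gamma_H$ be the map in part 1) that exchanges these two values. Then
\[
\{u:\ \Pi(u)_H=x_H\}=\{u:\ (\gamma\circ\Pi)(u)_H=x'_H\}.
\]
By property 3) again, $(V^{(1)},U)$ has the same law for $x_H$ and for $x'_H$. This proves the theorem.

\section{Proof of Theorem~\ref{thm:bit}}\label{app:bit}

The parties run the preparation phase, and party $i$ computes $c_i$ but does not send it. Encode the values of $f$ by $O(\log(2|\Xc|))$ bits, and identify the additive group $\Fb_2^n$ with that of the field $\Fb_{2^n}$. For each output bit $f_b$, define
\begin{equation}\label{decoder}
\Phi_b(c_1,\dots,c_n)=\sum_{u\in\Xc}f_b(u)\Bigl(1-\Bigl(\sum_{i=1}^n c_i^u\Bigr)^{2^n-1}\Bigr).
\end{equation}
Using fresh randomness, the parties compute $\Phi=(\Phi_b)_b$ on the inputs $c_1,\dots,c_n$ by a protocol that satisfies (C) and (P1) for $\Ac$. The factor multiplying $f_b(u)$ is the indicator of $\sum_ic_i^u=0$. By Appendix~\ref{app:nimpc}, the result is always $f(x)$, which proves (C).

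Let $T\in\Ac$. Its view of the preparation does not depend on the inputs, and together with $x_T$ it determines $c_T$. Given the whole preparation, the view of $T$ in the second protocol has a law determined by $c_T$ and the output $f(x)$. This proves (P1).

Let $T$ be arbitrary. The whole execution of the second protocol is a function of $(c_1,\dots,c_n)$ and of fresh randomness. Hence (P2) follows from Theorem~\ref{thm:nimpc}.

For the structure $|T|<n/2$, note that $2^n>n$. The circuit (\ref{decoder}) has $O(n)$ layers of multiplications and $O(|\Xc|(n+\log(2|\Xc|)))$ gates. The preparation uses Theorem~\ref{thm:hidden} once with $|\Lambda|=|\Xc|$, and $|\Xc|$ times in parallel with $|\Lambda|\le2^{n^2}$. The stated bounds follow.

\section{Proof of Theorem~\ref{thm:sample}}\label{app:sample}

\subsection{Achievability}

Assume the splitting condition, and let $\Hc$ be the family of nonempty sets $H$ whose complement $T$ is in $\Ac$. The coalition $[n]$ has zero leakage by definition, so only these sets matter. For $H\in\Hc$, define a \emph{key} $\kappa_H$ on $\supp\,p$ as follows.
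\begin{itemize}
\item If $H\in\Ac$, then $p$ splits along $T$. Let $\kappa_H(\omega)$ be the index $k$ of the rectangle $A_k\times B_k$ that contains $\omega$.
\item If $H\notin\Ac$, let $\kappa_H(\omega)=\omega_T$.
\end{itemize}
In both cases the key is a function of $\omega_T$, and it determines $p_{H|T}(\cdot|\omega_T)$. In the first case it is also a function of $\omega_H$.

\subsubsection{Construction}
Let $\Lambda=(\supp\,p)^N$, viewed as the set of tables with $N$ rows and $n$ columns. For rows $r$ and $s$, let $\sigma^H_{rs}$ exchange the $H$-parts of these rows if their keys $\kappa_H$ agree, and do nothing otherwise. When $(a,b)$ and $(a',b')$ have the same key,
\[
p(a,b)\,p(a',b')=p(a',b)\,p(a,b').
\]
Hence $\sigma^H_{rs}$ is an involution of $\Lambda$ that preserves the measure $p^{\otimes N}$ and the columns in $T$. Let $\Gamma_H$ be generated by these involutions, and let $\Gamma_L$ be trivial for $L\notin\Hc$.

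Suppose that $H,H'\in\Hc$ are disjoint. Then $H$ is contained in the complement of $H'$, which is in $\Ac$. So $H\in\Ac$, and likewise $H'\in\Ac$. Each of the two groups then reads and changes only its own columns, and (\ref{commute}) holds.

Party 1 draws a table $W^0$ from $p^{\otimes N}$ and sends it to everybody. Independently, the parties run the protocol of Theorem~\ref{thm:hidden}. Put $W=\Pi(W^0)$. Column $i$ is visible to party $i$, so this party knows column $i$ of $W$, and it outputs the entry in the first row. Every element of $\Gamma$ preserves $p^{\otimes N}$. Therefore $W$ has law $p^{\otimes N}$, and the output has law $p$.

\subsubsection{Leakage Computation}
Fix $H\in\Hc$. The view $V_T$ determines the columns of $W$ in $T$. It therefore determines the set $R$ of rows having the same key as the first row. By property 3), $(V_T,\sigma^H_{1r}W)$ and $(V_T,W)$ have the same law. So for every $r\in R$,
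\[
\Pr\{W_{1,H}=a\mid V_T\}=\Pr\{W_{r,H}=a\mid V_T\}.
\]
Let $\hat\alpha$ be the empirical distribution of $(W_{r,H})_{r\in R}$, and let $\alpha=p_{H|T}(\cdot|W_{1,T})$. Averaging over $r\in R$ shows that the conditional law of $W_{1,H}$ given $V_T$ is $\Eb[\hat\alpha\mid V_T]$. By convexity, $\ell_T\le\Eb\,d(\hat\alpha,\alpha)$.

Now condition only on the columns of $W$ in $T$. The $H$-parts of the rows in $R$ are then independent with law $\alpha$. A variance bound and the Cauchy--Schwarz inequality give
\[
\ell_T\le\frac12\,\Eb\sqrt{|\Omega_H|/|R|}\le\frac12\sqrt{|\Omega_H|\,\Eb(1/|R|)} .
\]
For each row, take the reciprocal of the number of rows that share its key. These reciprocals sum to the number of distinct keys, which is at most $|\Omega_T|$. The rows are exchangeable, so $\Eb(1/|R|)\le|\Omega_T|/N$. This proves (\ref{rate}).

\subsubsection{Uniform Distributions}
Suppose that $p$ is uniform on its support, and take $\Lambda=\supp\,p$. For $H\in\Hc$ with $H\in\Ac$, let $\Gamma_H$ consist of the maps $(a,b)\mapsto(\tau(a),b)$, where $\tau$ permutes each $A_k$. For $H\in\Hc$ with $H\notin\Ac$, let $\Gamma_H$ consist of all permutations of $\Lambda$ that preserve $\omega_T$. The other groups are trivial. Condition (\ref{commute}) holds for the same reason as before.

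Party 1 publishes a uniform $\omega^0\in\Lambda$, and the output is $\omega=\Pi(\omega^0)$, which is uniform. For $H\in\Hc$, the view $V_T$ determines $\omega_T$, and $\Gamma_H$ is transitive on the points of $\Lambda$ having that value of $\omega_T$. By property 3), the law of $\omega$ given $V_T$ is invariant under $\Gamma_H$. It is therefore uniform on these points, and $\ell_T=0$.

\subsection{Converse}

Let $T$ and $H$ be nonempty members of $\Ac$. Consider a protocol with output law $q$ and $\ell_T,\ell_H\le\delta$. Let $M$ be the list of all messages exchanged between $T$ and $H$. For a fixed value of $M$, the probability of a pair of views is a product of one factor for each side. Hence $V_T$ and $V_H$ are independent given $M$.

Write $A=\omega_H$ and $B=\omega_T$, and let $\alpha_M$ and $\beta_M$ be their laws given $M$. Each view determines $M$, so (\ref{leak}) gives
\begin{equation}\label{twoleaks}
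\Eb\,d\bigl(\alpha_M,\,q_{H|T}(\cdot|B)\bigr)\le\delta,\qquad
\Eb\,d\bigl(\beta_M,\,q_{T|H}(\cdot|A)\bigr)\le\delta .
\end{equation}
Draw $B'$ from $\beta_M$, independently of $(A,B)$ given $M$. The first bound in (\ref{twoleaks}) also holds for $B'$, and so
\[
\Eb\,d\bigl(q_{H|T}(\cdot|B),\,q_{H|T}(\cdot|B')\bigr)\le2\delta .
\]
By the second bound, the law of $(A,B,B')$ is within $\delta$ of $q(a,b)\,q_{T|H}(b'|a)$ in total variation. Since $d\le1$, we obtain
\begin{equation}\label{conv}
\sum_{a,b,b'}q(a,b)\,q_{T|H}(b'|a)\;d\bigl(q_{H|T}(\cdot|b),\,q_{H|T}(\cdot|b')\bigr)\le3\delta .
\end{equation}

If $p$ does not split along $T$, then one term of this sum is positive at $q=p$, and that term is continuous in $q$ near $p$. Thus (\ref{conv}) and $d(q,p)\le\delta$ cannot both hold for small $\delta$, and $p$ is not $\Ac$-samplable.

\end{document}
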